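\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}

\title{\bf Interacting nonrelativistic fermions on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Free nonrelativistic fermions on a torus admit a dual representation, obtained by a Fourier transform in the twists, which replaces modular invariance at high temperature. We extend it to interacting Galilean invariant theories, and use it to prove that the twist dependence is exponentially small at high temperature. We then consider fermions with the scale invariant inverse-square interaction, at any real coupling $g>0$. We establish the high temperature expansion to all orders and at any positive fugacity, and prove Cardy formulas with their exact prefactors, both in Fock space and at fixed charge and momentum. For irrational $g$ they hold in energy windows of any fixed width. For rational $g$ they give the asymptotic degeneracy of individual levels at fixed charge and momentum. Finally, we add an arbitrary bounded, Riemann integrable pair potential, with no assumption of solvability. The number of states below a high energy is then multiplied by an explicit constant, which depends on the potential only through its spatial average.
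\end{abstract}

\newpage
\tableofcontents

\section{Introduction and summary}\label{sec:intro}

The Cardy formula \cite{Cardy} determines the high energy spectrum of a two-dimensional CFT even when the theory is strongly interacting. It rests on the exchange of the two cycles of the torus, which is not a symmetry of a nonrelativistic theory. For dynamical exponent $z=2$, scaling still suggests an entropy proportional to $E^{1/3}$ \cite{GTT,MNPT}. But scaling does not fix the coefficient or the prefactor, nor the energy resolution at which such a formula holds.

Aguilera-Damia, Sol\'is and Torroba \cite{AST} approached this problem by Fourier-transforming the free energy in the boundary conditions, building on work on massive modular forms \cite{BBG,DMW}. For a free Schr\"odinger fermion they obtained a `dual' double sum, and from it a Cardy-like formula. They asked whether dual representations exist in the presence of interactions. In this work we show that they do, and we prove Cardy formulas for the interacting Hamiltonians
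\be\label{eq:H}
H=-\sum_{j}\frac{\partial^2}{\partial x_j^2}+\sum_{i<j}\frac{g(g-1)}{2\sin^2\frac{x_i-x_j}{2}}+\sum_{i<j}V(x_i-x_j)\,,\qquad x_j\simeq x_j+2\pi\,.
\ee
The second term is the marginal Calogero--Sutherland interaction, with $g>0$. The third is a relevant deformation, with $V$ real, even, bounded and Riemann integrable. The free fermion is $g=1$, $V=0$.

Some parts of this problem are well understood. For free particles the counting is a question about partitions into squares, whose asymptotics are classical \cite{RS}; see \cite{MBBB,MB} for recent accounts and \cite{MMP} for partitions with several prescribed moments. For $V=0$, the spectrum and the extensive part of the free energy are due to Sutherland \cite{Suth1,Suth2}; see also \cite{Bernard}. This predicts the leading entropy, but leaves the prefactor open. Level counting with exclusion statistics has been studied for a linear spectrum \cite{CMO}, and exact cluster coefficients are known for integer $g$ \cite{OP1,OP2}. A winding expansion for relativistic integrable models on the torus was proposed in \cite{Kostov}. We are not aware of an earlier proof of a Cardy formula, with relative error tending to zero, for an interacting $z=2$ theory.

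We will proceed in three steps. In Sec.~\ref{sec:gal} we consider a general Galilean invariant theory. We will find that the double sum of \cite{AST} keeps its form, and that interactions only change $r$ coefficients at thermal winding number $r$. In Sec.~\ref{sec:CS} we set $V=0$ and compute the sector of zero spatial winding, which dominates at high temperature. This gives the free energy to all orders, Eq.~(\ref{eq:highT}), and the density of states in windows of order one, Eqs.~(\ref{eq:sector}) and (\ref{eq:cardy}). In Sec.~\ref{sec:V} we turn on $V$. The main estimates are proved in the Appendices.

One outcome is the following formula for the number of states of (\ref{eq:H}) in Fock space with energy at most $E$:
\be\label{eq:main}
\cN(E)\sim e^{-\frac12\bar V A'(0)^2}\,\frac{(2/A(0))^{1/3}}{\sqrt{3\pi}\,E^{1/6}}\,\exp\left[\frac32\left(2A(0)^2E\right)^{1/3}\right].
\ee
Here and below $\sim$ means that the ratio tends to one, $\bar V$ is the average of $V$ over the circle, and
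\be\label{eq:A}
A(\alpha)=\int_{-\infty}^\infty du\;p\big(e^{\alpha-u^2}\big)\,,\qquad e^{gp(W)}\big(1-e^{-p(W)}\big)=W\,,\quad p\ge0\,.
\ee
The interactions enter only through the two numbers $g$ and $\bar V$.

\section{Galilean invariant theories}\label{sec:gal}

In this section we derive the dual representation from boost invariance alone, and use it to bound the finite size effects that depend on the twist.

\subsection{Torus partition function}

Consider particles of mass $m$ on a circle of length $L$. We rescale the length to $2\pi$ and measure energies in units of $(2\pi/L)^2/2m$. The particle number $N\ge 0$, the momentum $P\in\Z$ and the Hamiltonian $H$ commute, and the $N=0$ sector is the vacuum. By Galilean invariance we mean that a unitary operator maps
\be\label{eq:boost}
(N,P,H)\to(N,\,P+N,\,H+2P+N)\,.
\ee
For a translation invariant potential, this operator is multiplication by $e^{i\sum_jx_j}$. A twist $e^{2\pi ia}$ around the spatial circle replaces $P$ and $H$ by
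\be
P_a=P+aN\,,\qquad H_a=H+2aP+a^2N\,.
\ee
The torus partition function is
\be
Z=\Tr\,y^Ne^{-\beta H_a+2\pi i\tau_1P_a}=1+\sum_{N\ge1}y^NZ_N\,.
\ee
We assume that the trace converges absolutely for all $y$ and $\beta>0$, uniformly in $a$. In the variables of \cite{AST}, with $\tilde m=Lm/2\pi$, thermal twist $b$ and chemical potential $\mu_0$,
\be\label{eq:dict}
\beta=\frac{\pi\tau_2}{\tilde m}\,,\qquad y=-e^{-2\pi ib}e^{L\tau_2\mu_0}\,,\qquad E=\frac{\tilde m\,\varepsilon}{\pi}\,.
\ee

We will write $h=\sqrt\beta$, and $y=e^\alpha$ for positive fugacity. In asymptotic statements $h\to0$, with $\alpha$ in a fixed compact interval. The letters $c,C$ denote positive constants independent of $h$, $\alpha$ and $a$, which may change from line to line.

\subsection{A dual representation}

Let $z_{N,P}$ be the trace of $e^{-\beta H}$ at fixed $(N,P)$, so that
\be\label{eq:Zz}
Z=1+\sum_{N\ge1}\sum_Pz_{N,P}\;y^Ne^{-\beta(2aP+a^2N)+2\pi i\tau_1(P+aN)}\,.
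\ee
The exponent is linear in $(N,P)$. Hence the series for $\log Z$ is the double sum in (\ref{eq:Zz}), with $z$ replaced by
\be
b_{r,P}=\sum_{n=1}^r\frac{(-1)^{n-1}}{n}\sum_{\substack{N_1+\dots+N_n=r,\ N_i\ge1\\P_1+\dots+P_n=P}}z_{N_1,P_1}\cdots z_{N_n,P_n}\,.
\ee

From (\ref{eq:boost}), $z_{N,P+N}=e^{-\beta(2P+N)}z_{N,P}$. This is the familiar periodicity of the internal energy on a ring \cite{Bloch}. It implies Gaussian decay in $P$, so the sums over $P_i$ converge. Shifting all $P_i\to P_i+N_i$ shows that $b_{r,P}$ obeys the same relation. Therefore $e^{\beta P^2/r}b_{r,P}$ depends only on $P$ mod $r$. The same mechanism underlies the theta decomposition of Jacobi forms \cite{EZ}.

Poisson summation in each residue class gives
\be
\sum_{P\equiv j\ ({\rm mod}\ r)}e^{-\beta(P+ar)^2/r+2\pi i\tau_1(P+ar)}=\sqrt{\frac{\pi}{\beta r}}\sum_{l\in\Z}e^{-\frac{\pi^2}{\beta r}(l+r\tau_1)^2}e^{-2\pi il(a+j/r)}\,,
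\ee
and we arrive at
\be\label{eq:dual}
\log Z=\sum_{r=1}^\infty\sum_{l\in\Z}B_{r,l}(\beta)\,y^r\sqrt{\frac{\pi}{\beta r}}\;e^{-\frac{\pi^2}{\beta r}(l+r\tau_1)^2}e^{-2\pi ila}\,,
\ee
where
\be
B_{r,l}=\sum_{j=0}^{r-1}e^{\beta j^2/r}\,b_{r,j}\,e^{-2\pi ilj/r}=B_{r,l+r}\,.
\ee
The coefficients $B_{r,l}$ are independent of $y$, $a$ and $\tau_1$. For a free fermion $B_{r,l}=(-1)^{r-1}/r$, and (\ref{eq:dual}) becomes the double sum in Sec.~4.2 of \cite{AST}.

With $l$ summed first, (\ref{eq:dual}) is the Taylor series of $\log Z$. It converges in the largest disc around $y=0$ where $Z$ has no zeros, which already for free fermions excludes large chemical potential. However, the same steps apply to $Z$ itself:
\be\label{eq:dualN}
Z_N=\sum_{l\in\Z}C_{N,l}\sqrt{\frac{\pi}{\beta N}}\;e^{-\frac{\pi^2}{\beta N}(l+N\tau_1)^2}e^{-2\pi ila}\,,\qquad|C_{N,l}|\le C_{N,0}\,.
\ee
Here $C_{N,l}$ is defined like $B_{N,l}$ with $z$ in place of $b$, and the inequality follows from $z_{N,P}\ge0$. This form can be used at any fugacity.

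\subsection{High temperatures}

Let us set $\tau_1=0$ and $y=e^\alpha$, and write $Z=\sum_lZ^{(l)}(\alpha)e^{-2\pi ila}$. For any $\lambda>0$ we have $\pi^2l^2/(\beta N)+\lambda N\ge2\pi|l|\sqrt\lambda/h$. Then (\ref{eq:dualN}) gives a bound valid in every theory of this class,
\be
|Z^{(l)}(\alpha)|\le e^{-2\pi|l|\sqrt\lambda/h}\,Z^{(0)}(\alpha+\lambda)\,.
\ee

Suppose now that the free energy is at most extensive, $\log Z^{(0)}(\alpha+1)\le C/h$. Since $\log Z^{(0)}$ is convex in $\alpha$ and nonnegative, $Z^{(0)}(\alpha+\lambda)\le e^{C\lambda/h}Z^{(0)}(\alpha)$ for $\lambda\le1$. Choosing $\lambda$ so that $C\lambda<\pi\sqrt\lambda$, and summing over $l\ne0$, we find
\be\label{eq:dom}
Z=Z^{(0)}\left(1+O(e^{-c/h})\right).
\ee
This plays the role of vacuum dominance in the dual channel of a CFT.

\section{Fermions with inverse-square interaction}\label{sec:CS}

In this section we take $V=0$ and fix a real $g>0$. We first compute the partition function, allowing for imaginary potentials, and then extract the density of states.

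\subsection{Spectrum}

We use the standard realization of the model, in which wavefunctions vanish as $|x_i-x_j|^g$ at coincident points. The eigenstates are labeled by integers $n_1<\dots<n_N$, and \cite{Suth2}
\be\label{eq:spec}
H_a=\sum_jk_j^2\,,\qquad P_a=\sum_jk_j\,,\qquad k_j=n_j+a+(g-1)\Big(j-\frac{N+1}{2}\Big)\,.
\ee
The gaps $k_{j+1}-k_j$ range over $g+\Z_{\ge0}$. In particular,
\be\label{eq:lower}
H_a\ge\frac{g^2}{12}N(N^2-1)\,.
\ee

At fixed $(N,P)$ the energy is $\sum_jn_j^2+2(g-1)\sum_jjn_j$ plus a constant, and $\sum_jn_j^2\equiv P$ mod $2$. So if $g$ is rational, with denominator $q$ in lowest terms, the energies of a sector lie on a lattice of spacing $2/q$. We will call a window width $\delta$ \emph{admissible} if it is a positive integer multiple of $2/q$. For irrational $g$, every $\delta>0$ is admissible.

The first dual coefficients follow directly from (\ref{eq:spec}). We have $B_{1,l}=1$ and, summing over $d=n_2-n_1$,
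\be\label{eq:B2}
B_{2,l}=-\frac12+\sum_{d=1}^\infty(-1)^{ld}\left[e^{-\beta(d+g-1)^2/2}-e^{-\beta d^2/2}\right].
\ee

\subsection{Partition function}

Let us give each particle the weight
\be\label{eq:w}
w(k)=\exp\left[\alpha+i\theta+ivk-(\beta+it)k^2\right],
\ee
with $\theta,v,t$ real. For real $x$, let $\psi(x)$ be the sum of $\prod_jw(k_j)$ over all finite sequences with gaps in $g+\Z_{\ge0}$ and largest element in $x-g-\Z_{\ge0}$. The empty sequence contributes $1$.

Given $x$ and $N$, each $k_j$ runs within one coset of $\Z$. Using (\ref{eq:lower}) on half of the Boltzmann factor shows that the sum converges absolutely and uniformly in $x$, and that $\psi\to1$ as $x\to-\infty$. According to whether the point $x-g$ is empty or occupied,
\be\label{eq:rec}
\psi(x)=\psi(x-1)+w(x-g)\,\psi(x-g)\,.
\ee
For integer $g$ this is the known recursion for exclusion statistics \cite{OP2}. For irrational $g$ the two shifts are incommensurate, and (\ref{eq:rec}) does not reduce to a finite transfer matrix.

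Define $\psi_\infty(x)=\lim_{n\to\infty}\psi(x+n)$, with $n$ an integer. By (\ref{eq:spec}), the sum of $\prod_j w(k_j)$ over the $N$-particle states at twist $a$ is the $N$-particle part of $\psi_\infty(\chi_N)$, where
\be\label{eq:chiN}
\chi_N=a+g+\tfrac12(g-1)(N-1)\,.
\ee
This point depends on $N$, so we need estimates that are uniform in $x$.

They involve the function $p$ of (\ref{eq:A}). It is the inverse of
\be
\Omega(p)=e^{gp}-e^{(g-1)p}\,,\qquad\Omega'(p)=e^{gp}\Delta\,,\qquad\Delta=g-(g-1)e^{-p}\,.
\ee
Since $\Delta>0$ for $p\ge0$, $p(W)=W+(\frac12-g)W^2+\dots$ is holomorphic in a complex neighborhood $\mathcal U$ of $[0,\infty)$. Also, $f(\phi)=p(e^\phi)$ has $f'=[g+1/(e^p-1)]^{-1}$, and hence $f''>0$.

Let $T=\pi q/2$ for rational $g$, and let $T>0$ be any fixed number for irrational $g$. Introduce the scaled potentials
\be
\xi=(\theta,\nu,s)=(\theta,\,v/h,\,t/h^2)\,.
\ee
We prove in Appendices \ref{app:wkb} and \ref{app:im} that there is a $\xi_0>0$ with the following property. For every $M$ there is a $J$ such that, uniformly for $x\in\mathbb R$, $|\theta|,|v|\le\pi$ and $|t|\le T$,
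\be\label{eq:key}
\psi_\infty(x)=\mathbf 1_{|\xi|\le\xi_0}\,e^{F(\xi)}+O\big(h^Me^{F(0)}\big)\,,\qquad F=\sum_{j=0}^Jh^{j-1}F_j(\xi)\,.
\ee
The $F_j$ are smooth and independent of $h$, $F_j(0)=0$ for odd $j$, and
\be\label{eq:F0}
F_0(\xi)=\frac{1}{\sqrt{1+is}}\,A\Big(\alpha+i\theta-\frac{\nu^2}{4(1+is)}\Big)\,,\qquad{\rm Re}\,F_0(\xi)\le A(\alpha)-c|\xi|^2\,.
\ee

\subsection{High temperature expansion}

Set $\xi=0$. Averaging over $a$ averages each $\chi_N$ over a period, so $Z^{(0)}=\int_0^1\psi_\infty(x)\,dx$. By (\ref{eq:key}) the free energy is extensive, and (\ref{eq:dom}) applies. Therefore, at $\tau_1=0$, for every real $\alpha$ and every $n$,
\be\label{eq:highT}
\log Z=\frac{1}{\sqrt\beta}\Big[A(\alpha)+\sum_{j=1}^{n}A_j(\alpha)\beta^j+O(\beta^{n+1})\Big]\,,\qquad A_j=F_{2j}(0)\,,
\ee
uniformly in the twist. The leading term is Sutherland's pressure \cite{Suth1}. There is no logarithmic or constant term, and this will fix the prefactor of the Cardy formula.

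The $A_j$ are determined recursively in Appendix \ref{app:wkb}. The first one is
\be\label{eq:A1}
A_1=\frac{g(g-1)}{24}\int du\,\Big(\frac{dp}{du}\Big)^2\,\frac{e^{-p}\left[g(g+1)-(g-1)(g-2)e^{-p}\right]}{\Delta^3}\,,
\ee
with $p=p(e^{\alpha-u^2})$. This correction is due entirely to the interaction.

As a check, at small fugacity (\ref{eq:A1}) gives $A_1=\frac1{12}g(g-1)(2g-1)\sqrt{\pi/2}\,y^2+O(y^3)$. On the other hand, the Euler--Maclaurin formula applied to (\ref{eq:B2}) gives
\be
B_{2,0}=\tfrac12-g+\tfrac1{12}g(g-1)(2g-1)\beta+O(\beta^2)\,.
\ee
Inserted in (\ref{eq:dual}), this reproduces the $y^2$ terms of both $A$ and $A_1$.

\subsection{High energy density of states}\label{subsec:dos}

Let $\cN_{N,P}(E;\delta)$ be the number of states with charges $(N,P)$ and $E\le H_a<E+\delta$, for fixed admissible $\delta$. As is customary for partitions (see e.g.\ \cite{MMP}), we obtain it from a local limit theorem in the grand canonical ensemble.

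Take a test function $\varphi(E)=\int_{-T}^T\frac{dt}{2\pi}\hat\varphi(t)e^{-itE}$, with $\hat\varphi$ Lipschitz on $[-T,T]$. Integrating over $\theta$ selects $N$, and integrating over $v$ then selects $P$:
\be\label{eq:inv}
\Tr_{N,P}\,e^{\alpha N-\beta H_a}\varphi(H_a-E)=\int\frac{d\theta\,dv\,dt}{(2\pi)^3}\,\hat\varphi(t)\,e^{-i\theta N-ivP_a+itE}\,\psi_\infty(\chi_N)\,.
\ee
Let $G(\xi)$ be the Taylor polynomial of $F_0(\xi)-F_0(0)$ to second order. By (\ref{eq:F0}), for $|\xi|\le\xi_0$,
\be
\left|\hat\varphi(t)e^{F(\xi)-F(0)}-\hat\varphi(0)e^{G(\xi)/h}\right|\le C\left(|\xi|+|\xi|^3/h\right)e^{-c|\xi|^2/h}\,.
\ee
The integral of this bound against $d\theta\,dv\,dt=h^3d^3\xi$ is $O(h^5)$. Using (\ref{eq:key}) with $M=5$, and $F(0)=A/h+O(h)$, we see that (\ref{eq:inv}) equals
\be\label{eq:smooth}
e^{A/h}\left[\hat\varphi(0)\,\gamma(N,P_a,E)+O(h^5)\right],
\ee
uniformly in $N\ge1$, $P$, $E$ and $a$. Here $A=A(\alpha)$, and $\gamma$ is the normalized Gaussian with mean $(A'/h,\,0,\,A/2h^3)$ and nonzero covariances
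\be\label{eq:cov}
\Sigma_{NN}=\frac{A''}{h}\,,\qquad\Sigma_{NE}=\Sigma_{PP}=\frac{A'}{2h^3}\,,\qquad\Sigma_{EE}=\frac{3A}{4h^5}\,.
\ee
This matrix is positive definite by (\ref{eq:F0}), so $3AA''>A'^2$. The peak of $\gamma$ is of order $h^{9/2}$.

We now pass to a sharp window. For rational $g$ we take $\hat\varphi=2/q$. Then $\varphi(0)=1$ and $\varphi$ vanishes at the other multiples of $2/q$, so it selects a single level. For irrational $g$ we use the Beurling--Selberg functions, as was done for CFTs in \cite{MZ,MP}. These are a majorant and a minorant of the indicator of $[0,\delta)$, with Lipschitz transforms supported in $[-T,T]$ and $\hat\varphi(0)=\delta\pm2\pi/T$ \cite{Vaaler}. Across the window, $e^{-\beta H_a}$ varies by a factor $1+O(h^2)$ and $\gamma$ varies by $O(h^7)$. In both cases we conclude that, for every $\eta>0$,
\be\label{eq:local}
\left|e^{\alpha N-\beta E-A/h}\,\cN_{N,P}(E;\delta)-\delta\,\gamma(N,P_a,E)\right|\le\eta\,\gamma(N,P_a,E)+C_\eta h^5\,.
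\ee
For rational $g$ this also holds with $\eta=0$.

\subsubsection*{Fixed charge and momentum}

The internal energy $K=H_a-P_a^2/N$ does not depend on the twist. We may therefore count at $a=-P/N$, where $P_a=0$ and $H_a=K$. We place $(N,K)$ at the peak of $\gamma$ by solving
\be\label{eq:saddle}
\frac{K}{N^3}=\frac{A(\alpha)}{2A'(\alpha)^3}\,,\qquad h=\frac{A'(\alpha)}{N}\,.
\ee
The function $A/2A'^3$ is strictly decreasing because $3AA''>A'^2$. It diverges for $\alpha\to-\infty$, where $A\sim A'\sim\sqrt\pi e^\alpha$. It tends to $g^2/12$ for $\alpha\to\infty$, where $A'\sim2\sqrt\alpha/g$. So (\ref{eq:saddle}) has a unique solution whenever $K/N^3>g^2/12$.

By (\ref{eq:local}), the number of states of the sector with internal energy in $[K,K+\delta)$ is
\be\label{eq:sector}
\cN_{N,P}(K;\delta)\sim\delta\,\rho_N(K)\,,\qquad\rho_N(K)=\frac{h^{9/2}\,\exp\left[(\frac32A-\alpha A')/h\right]}{\sqrt{\pi^3A'\,(3AA''-A'^2)}}\,.
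\ee
This holds as $N\to\infty$, uniformly in $P$ and for $K/N^3$ in any compact subset of $(g^2/12,\infty)$. For rational $g$ the relative error is $O(N^{-1/2})$. In that case every point of the energy lattice in this range is a level, with asymptotic degeneracy $(2/q)\rho_N(K)$. The resolution cannot be improved, since a narrower window may be empty.

\subsubsection*{Fock space}

To count all states at a given twist, take $\alpha=0$ and $h=(A(0)/2E)^{1/3}$. Consider the box
\be\label{eq:box}
|N-A'/h|\le h^{-3/5}\,,\qquad|P_a|\le h^{-8/5}\,.
\ee
Its complement has Gibbs probability smaller than any power of $h$. For $N$, this follows from Markov's inequality, because (\ref{eq:highT}) gives $\langle e^{\pm\sqrt h(N-A'/h)}\rangle\le C$. For $N$ in the box and fixed $P$ mod $N$, the variable $P_a$ has weights $e^{-\beta P_a^2/N}$ on a lattice of spacing $N$. This is a discrete Gaussian of width of order $h^{-3/2}\gg N$, which gives the claim for $P_a$.

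The number of states of a set that have energy at most $E'$ is bounded by $e^{\beta E'}Z$ times the Gibbs probability of the set. So states outside the box are negligible. The box contains $O(h^{-11/5})$ sectors, and the errors $C_\eta h^5$ in (\ref{eq:local}) add up to $O(h^{14/5})$. The sum of $\gamma$ over the box is asymptotic to $(2\pi\Sigma_{EE})^{-1/2}$, which is of the larger order $h^{5/2}$. Taking $E\to\infty$ and then $\eta\to0$, we obtain
\be\label{eq:cardy}
\cN(E;\delta)\sim\delta\,\rho(E)\,,\qquad\rho(E)=\frac{(A(0)/2)^{1/3}}{\sqrt{3\pi}\,E^{5/6}}\,\exp\left[\frac32\left(2A(0)^2E\right)^{1/3}\right],
\ee
for every $g>0$, every twist and every admissible $\delta$.

For a free fermion,
\be
A(0)=\sqrt\pi\sum_{r\ge1}\frac{(-1)^{r-1}}{r^{3/2}}=\sqrt\pi\,\big(1-2^{-1/2}\big)\,\zeta(3/2)\,.
\ee
This is the constant familiar from partitions into distinct squares \cite{RS,MBBB}, doubled for the two signs of the momentum. The exponent $\frac32(2\tilde m\varepsilon)^{1/3}$ in Sec.~4.3 of \cite{AST} comes from keeping only $r=1$. All $r$ contribute at the same order in $\beta$, so that exponent should be multiplied by $[(1-2^{-1/2})\zeta(3/2)]^{2/3}$.

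\section{Fermions with a general pair potential}\label{sec:V}

In this last section we add $U=\sum_{i<j}V(x_i-x_j)$, and the spectrum is no longer known. Typical states have $N$ of order $1/h$, so $\beta U$ is of order one. It therefore affects the prefactor of the Cardy formula, and it cannot be treated as a small perturbation in norm.

Both counting problems of Sec.~\ref{subsec:dos} can be handled together. We work either in Fock space, with $\alpha=0$, or in a sector $(N,P)$, with $a=-P/N$, $E=K$ and $\rho=\rho_N$. In each case $\alpha$ and $h$ are the functions of the energy and charge chosen there. Let $H^0$ be the twisted Hamiltonian at $V=0$, and $\cN^0(E)$ the number of its eigenvalues up to $E$. Summing (\ref{eq:cardy}), or (\ref{eq:local}) in a sector, over consecutive windows gives
\be\label{eq:N0}
\cN^0(E+R/\beta)\sim e^R\rho(E)/\beta
\ee
for any fixed real $R$.

\subsection{Density modes}

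A Riemann integrable $V$ lies between two even trigonometric polynomials with arbitrarily close averages, and the counting function is monotonic in $V$. So it suffices to consider a finite sum $V(x)=\sum_nV_ne^{inx}$, with $V_0=\bar V$. Then
\be\label{eq:U}
U=\frac12\bar VN^2-\frac12V(0)N+\sum_{n\ge1}V_n|D_n|^2\,,\qquad D_n=\sum_je^{inx_j}\,.
\ee

We will call an eigenstate of $H^0$ \emph{regular} if
\be\label{eq:reg}
k_{i+d}-k_i\ge(1+\kappa)\,g\,d\qquad\text{whenever}\quad\sqrt N\le d\le N-i\,.
\ee
In Appendix \ref{app:modes} we prove two facts, for a suitable constant $\kappa>0$. First, irregular states with $N$ of order $1/h$ have Gibbs probability smaller than any power of $h$. Second, a normalized regular state $|\lambda\rangle$ satisfies
\be\label{eq:modes}
\big\|D_n|\lambda\rangle\big\|^2\le C_n\,N^{2-\kappa/(4+2\kappa)}\,,\qquad n\ge1\,.
\ee

Now define
\be
X=\beta U-c_V\,,\qquad c_V=\tfrac12\bar VA'(\alpha)^2\,.
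\ee
Since $|D_n|\le N$, Eqs.~(\ref{eq:U}) and (\ref{eq:modes}) imply $\|X|\lambda\rangle\|\to0$, uniformly over regular states with $|N-A'/h|\le h^{-3/5}$.

\subsection{High energy density of states}

By (\ref{eq:lower}) and $|U|\le CN^2$, both $H^0$ and $H^0+U$ exceed $2E$ when $N>C_0/h$, for a large enough $C_0$. We discard these particle numbers, and then $\|X\|\le C_1$.

Let $\Pi$ be the projector on $\beta(H^0-E)\le R$, with $R$ fixed. Its rank is $O(\cN^0(E))$ by (\ref{eq:N0}). By the counting bound used after (\ref{eq:box}), all but $o(\cN^0(E))$ of the eigenstates in its range are regular and have $|N-A'/h|\le h^{-3/5}$. Therefore
\be
\Tr\,(\Pi X\Pi)^2\le\Tr\,\Pi X^2\Pi=o(\cN^0(E))\,.
\ee
For any $\eta>0$, it follows that $\Pi X\Pi$ is the sum of an operator of norm at most $\eta$ and an operator of rank $o(\cN^0(E))$.

We want the number $\cN(E)$ of nonpositive eigenvalues of $\beta(H^0-E)+c_V+X$. Choose $R>|c_V|+2\eta+C_1+C_1^2/\eta$. Restricting this operator to the range of $\Pi$, the min-max principle gives
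\be
\cN(E)\ge\cN^0\big(E-(c_V+\eta)/\beta\big)-o(\cN^0(E))\,.
\ee
For the other direction, the Cauchy--Schwarz inequality on the off-diagonal blocks gives
\be
X\ge\Pi X\Pi-\eta\,\Pi-(C_1+C_1^2/\eta)(1-\Pi)\,.
\ee
After this replacement the operator is block diagonal, and it is strictly positive on the range of $1-\Pi$. Hence
\be
\cN(E)\le\cN^0\big(E-(c_V-2\eta)/\beta\big)+o(\cN^0(E))\,.
\ee

Using (\ref{eq:N0}) and letting $\eta\to0$, we arrive at
\be\label{eq:final}
\cN(E)\sim e^{-\frac12\bar VA'(\alpha)^2}\,\frac{\rho(E)}{\beta}\,.
\ee
In Fock space this is (\ref{eq:main}). At fixed charge and momentum it holds with the density (\ref{eq:sector}), in the same range of parameters. For the counting function, the Hartree shift $\bar VN^2/2$ is thus the only asymptotic effect of the potential, whatever its sign or strength.

\section{Future directions}

We have shown that the dual representation of the torus free energy follows from Galilean invariance, and we have proved Cardy formulas with exact prefactors for the interacting theories (\ref{eq:H}). Some natural questions are not covered by our arguments.

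For general $V$, (\ref{eq:final}) resolves windows of the order of the temperature. Windows of order one, which we reached for $V=0$, would require control of the partition function at long real times. Our estimates are also uniform only for bounded $\alpha$. The limit $\alpha\to\infty$ should connect (\ref{eq:sector}) to the relativistic Cardy formula of the Luttinger liquid. It would be interesting to treat contact interactions as well, such as the Lieb--Liniger gas. The dual representation applies to them, but the recursion (\ref{eq:rec}) does not. Lastly, one could ask whether the series (\ref{eq:highT}) can be resummed, and whether its large order behavior encodes the sectors with $l\ne0$.

\appendix

\section{WKB solution of the recursion}\label{app:wkb}

In this Appendix we solve (\ref{eq:rec}) in powers of $h$, bound the error, and prove (\ref{eq:key}) for $|\xi|\le\xi_0$. We write $w(x)=W(u)$, with $u=hx$ and
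\be
W=W_0\,e^{i\omega}\,,\quad W_0=e^{\alpha-u^2}\,,\quad\omega=\theta+\nu u-su^2\,,\qquad\Lambda=1+|\nu|+|s|\,.
\ee
Let $\psi_0$ be the solution at $\xi=0$. It satisfies $\psi_0\ge1$ and $|\psi|\le\psi_0$.

\subsection{Approximate solution and error bound}

Assume that $\Lambda\le h^{-3/4}$, and that $W(u)$ stays in a fixed compact subset of $\mathcal U$ for $u\le u_*$, where $u_*$ may be infinite. The recursion reads $\Omega(h\partial_u)\psi=W\psi$. We insert
\be
\Psi(x)=\exp\sum_{j=0}^Jh^{j-1}S_j(hx)\,,\qquad S_j(-\infty)=0\,,
\ee
and expand in $h$ at fixed $W(u)$. The leading order gives $S_0'=p(W)$.

At order $h^j$, the quantity $\Omega'(p)S_j'$ equals a polynomial in $e^{gp}$, $e^{(g-1)p}$ and the derivatives of $S_0,\dots,S_{j-1}$. This polynomial is homogeneous of weight $j$ if $S_i^{(d)}$ is given weight $i+d-1$. By induction, for $j\ge1$, $S_j'$ is a finite sum of terms
\be\label{eq:terms}
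Q(W)\,W^{(d_1)}\cdots W^{(d_n)}\,,\qquad d_i\ge1\,,\quad\sum_id_i=j\,,
\ee
with $Q$ holomorphic in $\mathcal U$. Hence $|\partial_u^dS_j'|\le C\Lambda^{j+d}e^{-u^2/2}$ for $j,d\ge0$. Taylor's theorem then gives, for $hx\le u_*$,
\be
\Psi(x)-\Psi(x-1)-w(x-g)\Psi(x-g)=\epsilon(x)\Psi(x)\,,\qquad|\epsilon(x)|\le C(h\Lambda)^{J+1}e^{-h^2x^2/4}\,.
\ee

Let $R=|\Psi-\psi|/\psi_0$, so that $|\Psi|\le(1+R)\psi_0$. By (\ref{eq:rec}), the two positive numbers
\be\label{eq:probs}
\frac{\psi_0(x-1)}{\psi_0(x)}\,,\qquad\frac{|w(x-g)|\,\psi_0(x-g)}{\psi_0(x)}
\ee
add up to one. Subtracting the equations for $\Psi$ and $\psi$ therefore gives
\be
\big(1-|\epsilon(x)|\big)\big(1+R(x)\big)\le1+\max\{R(x-1),\,R(x-g)\}\,.
\ee
We iterate this along the maximizing points. They decrease by at least $\min(1,g)$ at each step, so the sum of $|\epsilon|$ over them is at most $Ch^{-1}(h\Lambda)^{J+1}$. Also, $R\to0$ at $-\infty$. Since $h\Lambda\le h^{1/4}$, taking $J\ge4M+3$ gives
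\be\label{eq:wkb}
|\psi(x)-\Psi(x)|\le Ch^M\psi_0(x)\,,\qquad hx\le u_*\,.
\ee

At $\xi=0$ we can take $u_*=\infty$. Denoting this approximate solution by $\Psi_0$, we have $\psi_0=\Psi_0(1+O(h^M))$ everywhere. In particular,
\be\label{eq:ratio}
\psi_0(x')/\psi_0(x)\ge c\qquad\text{for bounded }|x-x'|\,.
\ee

\subsection{Small potentials}

Write $p(W)=\sum_np_nW^n$, with real $p_n$ and $p_1=1$. Since $1-\cos n\omega\le n^2(1-\cos\omega)$, there is an $r_0>0$ such that the disc $|W|\le r_0$ lies in $\mathcal U$ and
\be\label{eq:gain}
p(W_0)-{\rm Re}\,p(W)\ge\tfrac12W_0(1-\cos\omega)\qquad\text{for }W_0\le r_0\,.
\ee
Where $W_0>r_0$, the variable $u$ is bounded, and so $|\omega|\le C|\xi|$. For small $\xi_0$ and $|\xi|\le\xi_0$, $W$ thus stays in a compact subset of $\mathcal U$ for all $u$. Then (\ref{eq:wkb}) proves (\ref{eq:key}) in this range, with $F_j=S_j(\infty)$.

Because $f''>0$, the left side of (\ref{eq:gain}) is at least $c\,\omega^2$ where $W_0>r_0$. Integrating this and (\ref{eq:gain}) over $u$ gives the inequality in (\ref{eq:F0}). The formula for $F_0$ follows by completing the square for small imaginary $\xi$, and continuing analytically. At $\xi=0$ the function $W$ is even, so (\ref{eq:terms}) has parity $(-1)^j$ and $F_j(0)=0$ for odd $j$.

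\subsection{The first correction}

Set $\xi=0$ and $a_n=\Omega^{(n)}(p)/\Omega'(p)$. With primes on $p$ and $S_j$ denoting $u$-derivatives, the orders $h$ and $h^2$ give
\be
S_1'=-\frac{a_2}{2}p'\,,\qquad-S_2'=\frac{a_2}{2}\big(S_1'^2+S_1''\big)+\frac{a_3}{2}S_1'p'+\frac{a_3}{6}p''+\frac{a_4}{8}p'^2\,.
\ee
Integrating by parts, with $da_n/dp=a_{n+1}-a_2a_n$, we find
\be
A_1=\frac1{24}\int du\;p'^2\,\big(3a_2^3-4a_2a_3+a_4\big)\,.
\ee
The relation $\Omega''=(2g-1)\Omega'-g(g-1)\Omega$ turns the bracket into $(a_2-g)(a_2-g+1)(3a_2-2g+1)$. Substituting $a_2=g+(g-1)e^{-p}/\Delta$ gives (\ref{eq:A1}).

\section{Large imaginary potentials}\label{app:im}

In this Appendix we complete the proof of (\ref{eq:key}). We must show that $R=|\psi|/\psi_0$ is $O(h^M)$ for all sufficiently large $x$, when $|\xi|>\xi_0$. We have $R\le1$ and, from (\ref{eq:probs}),
\be\label{eq:maxp}
R(x)\le\max\{R(x-1),\,R(x-g)\}\,.
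\ee
A bound on an interval of length $\max(1,g)$ therefore extends to all larger $x$.

\subsection{Slowly varying phases}

Suppose that $\Lambda\le h^{-3/4}$. Fix $u_*$ so that $W_0\le r_0$ for $u\le u_*$. Then (\ref{eq:wkb}) applies, and (\ref{eq:gain}) gives
\be
\log\frac{|\Psi(x)|}{\Psi_0(x)}\le-\frac ch\int_{u_*-2}^{u_*-1}(1-\cos\omega)\,du+C\Lambda\,,\qquad u_*-1\le hx\le u_*\,.
\ee
The integral is continuous in $\xi$, and for $|\theta|\le\pi$ it vanishes only at $\xi=0$. It tends to $1$ as $|\nu|+|s|\to\infty$, by van der Corput's lemma. So it has a positive lower bound for $|\xi|>\xi_0$. Since $\Lambda\ll1/h$, we get $R=O(h^M)$ on this interval, and by (\ref{eq:maxp}) for all larger $x$.

\subsection{Rapidly varying phases}

Suppose now that $\Lambda>h^{-3/4}$. Iterating (\ref{eq:rec}) four times gives
\be
\psi(x)=\sum_{n=0}^4\Gamma_n(x)\,\psi(x-ng-4+n)\,,
\ee
where $\Gamma_n$ is a sum of products of $n$ weights. Thus $|\Gamma_n|$ is at most its value $\Gamma_n^0$ at $\xi=0$. With $k=x-2g-2$,
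\be
\Gamma_2(x)=\sum_{0\le i\le j\le2}w(k+i)\,w(k+g+j)\,.
\ee

Let $\phi(x)=v-t(2k+1)$. The changes $(0,1)\to(1,1)$, $(0,0)\to(0,1)$ and $(0,1)\to(0,2)$ of $(i,j)$ shift the phase of the summand by $\phi$, $\phi-2gt$ and $\phi-2gt-2t$, respectively. For $|hx|\le1$ the six moduli are bounded above and below. Denoting by $\|\cdot\|$ the distance to $2\pi\Z$, it follows that
\be
|\Gamma_2|\le(1-c\,\mathcal D)\,\Gamma_2^0\,,\qquad\mathcal D(x)=\|\phi(x)\|^2+\|2t\|^2+\|2gt\|^2\,.
\ee
By (\ref{eq:ratio}), the term $n=2$ contributes at least a fixed fraction of $\psi_0(x)$ in this range. Hence
\be
R(x)\le e^{-c\mathcal D(x)}\max_nR(x-ng-4+n)\,,\qquad|hx|\le1\,.
\ee
The same inequality holds for every $x$ without the exponential factor. For $x>1/h$, iteration gives
\be
R(x)\le\exp\Big[-c\sum_i\mathcal D(x_i)\Big]\,,
\ee
for some sequence $x_i$ that crosses $[-1/h,1/h]$ with steps between $4\min(1,g)$ and $4\max(1,g)$. It remains to bound this sum from below. Let $t_0=1/(80\max(1,g))$.

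If $t_0\le|t|\le T$, then $\|2t\|^2+\|2gt\|^2\ge c$. Indeed, this expression vanishes only if $t$ and $gt$ both belong to $\pi\Z$. That requires $t=0$ for irrational $g$, and $t\in\pi q\Z$ for rational $g$. The sum is then at least $c/h$.

If $10h\le|t|<t_0$, then $\phi(x_i)$ moves monotonically, in comparable steps of size at most $1/10$, over a range longer than $4\pi$. A fixed fraction of the points have $\|\phi\|\ge1$, and the sum is again at least $c/h$.

If $|t|<10h$, put $\sigma=t/h$, so that $\phi=v-2\sigma u+O(h)$. Comparing with an integral,
\be
\sum_i\mathcal D(x_i)\ge\frac ch\int_{-1}^1\|v-2\sigma u\|^2\,du-C\ge\frac{c}{h}\,(v^2+\sigma^2)-C\,.
\ee
The last step is immediate near $v=\sigma=0$, and follows by compactness in the rest of $|v|\le\pi$, $|\sigma|\le10$. The condition $\Lambda>h^{-3/4}$ implies $|v|+|\sigma|>h^{1/4}-h$, so the sum is at least $c\,h^{-1/2}$.

In all cases $R\le e^{-c/\sqrt h}$, which establishes (\ref{eq:key}).

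\section{Density modes in typical eigenstates}\label{app:modes}

In this Appendix we prove the two facts used in Sec.~\ref{sec:V}.

\subsection{Regular states are typical}

The numbers (\ref{eq:probs}) are the transition probabilities of a Markov chain. It moves from $x$ to $x-1$, or else moves to $x-g$ and places a particle there. Started at $x$, it generates the configurations counted by $\psi_0(x)$, with their normalized weights.

By (\ref{eq:ratio}), the first move has probability at least some $c_0>0$. So each gap is at least $g+1$ with probability at least $c_0$, conditionally on the previous gaps. (If no further particle appears, we regard the remaining gaps as infinite.) By the Chernoff bound, $d$ given consecutive gaps add up to less than $(g+c_0/2)d$ with probability at most $e^{-c_0d/8}$.

Take $\kappa=c_0/2g$, and sum over $i$ and $d$ in (\ref{eq:reg}). Letting $x\to\infty$ along $\chi_N+\Z$, the irregular $N$-particle states have total weight at most $N^2e^{-c_0\sqrt N/8}\,\psi_\infty(\chi_N)$. Since $\psi_\infty(\chi_N)\sim Z$ at $\xi=0$, the first fact follows.

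\subsection{Bound on the density modes}

Put $z_j=e^{ix_j}$, and remove from the wavefunction the twist phase and the factor $\prod_{i<j}(z_i-z_j)|z_i-z_j|^{g-1}$. The Hilbert space becomes the symmetric part of $L^2$ with weight $\prod_{i<j}|z_i-z_j|^{2g}$. The eigenstates $|\lambda\rangle$ become Jack polynomials in $z_j^{\pm1}$, with $\lambda_j=n_j-j+1$. We use the following standard properties of the full, unsymmetrized space \cite{Opdam,KS,BF}.
\begin{enumerate}
\item The nonsymmetric Jack polynomials $\mathsf E_\eta$, $\eta\in\Z^N$, form an orthogonal basis. The span $\mathcal V_\lambda$ of those with $\eta$ a rearrangement of $\lambda$ is invariant under permutations of the variables, and contains $|\lambda\rangle$.
\item The $\mathsf E_\eta$ diagonalize commuting Cherednik operators $Y_1,\dots,Y_N$. On $\mathcal V_\lambda$ their eigenvalues are a rearrangement of the $k_j(\lambda)$, after a common shift. Up to this shift, the eigenvalue of $Y_N$ is $\eta_N-g\,\#\{j<N:\eta_j\ge\eta_N\}$.
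\item The transposition $s_j$ of $z_j$ and $z_{j+1}$ obeys $Y_js_j-s_jY_{j+1}=g$, and commutes with the other $Y_i$.
\item $z_N\,\mathsf E_\eta(z_N,z_1,\dots,z_{N-1})=\mathsf E_{(\eta_2,\dots,\eta_N,\eta_1+1)}(z_1,\dots,z_N)$.
\end{enumerate}

We first find the distribution of $Y_N$ in a normalized symmetric eigenstate $|\mu\rangle$. Let $G_j=(\zeta-Y_j)^{-1}$ and $T_j=\prod_{i>j}(1-gG_i)$. Property 3 gives $s_jG_{j+1}=G_js_j-gG_jG_{j+1}$. Since $s_j$ fixes $|\mu\rangle$ and commutes with $T_{j+1}$, we get $\langle G_jT_j\rangle=\langle G_{j+1}T_{j+1}\rangle$. Summing $T_j-T_{j-1}=gG_jT_j$ over $j$ then gives
\be
gN\,\langle\mu|G_N|\mu\rangle=1-\prod_j\Big(1-\frac{g}{\zeta-k_j}\Big)\,,
\ee
with $k_j=k_j(\mu)$. Taking residues, the probability that $Y_N=k_i$ is
\be\label{eq:pi}
\pi_i(\mu)=\frac1N\prod_{j\ne i}\Big(1+\frac{g}{k_j-k_i}\Big)\,.
\ee

Next, consider multiplying a vector of $\mathcal V_{\lambda}$ by $z_N$. By properties 1 and 4, the result has components only in those $\mathcal V_\mu$ for which $\mu$ is obtained by raising one entry of $\lambda$ by one. In each such component, $\eta_N$ equals the raised entry. By property 2, the component therefore lies in a single eigenspace of $Y_N$.

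Multiplying $n$ times and projecting after each step, we write
\be
z_N^n|\lambda\rangle=\sum_{\mathcal P}|\mathcal P\rangle\,,\qquad\sum_{\mathcal P}\langle\mathcal P|\mathcal P\rangle=1\,,
\ee
where $\mathcal P$ runs over paths of $n$ raisings. The second equality holds because each step is a unitary map followed by an orthogonal decomposition. At most $n!$ paths end at a given $\mu$, and each of them satisfies
\be
|\langle\mu|\mathcal P\rangle|^2\le\langle\mathcal P|\mathcal P\rangle\,\max_i\pi_i(\mu)\,.
\ee
By symmetry, $\langle\mu|D_n|\lambda\rangle=N\langle\mu|z_N^n|\lambda\rangle$. Summing over $\mu$ and using Cauchy--Schwarz,
\be\label{eq:Dn}
\big\|D_n|\lambda\rangle\big\|^2\le n!\,N^2\max_{\mu,i}\pi_i(\mu)\,,
\ee
where $\mu$ ranges over the endpoints of the paths.

Finally, let $\lambda$ be regular. Each $k_j(\mu)$ exceeds $k_j(\lambda)$ by an amount between $0$ and $n$, so for large $N$ the state $\mu$ obeys (\ref{eq:reg}) with $\kappa/2$ in place of $\kappa$. In (\ref{eq:pi}) the factors with $j<i$ lie in $[0,1]$, and $k_{i+d}-k_i\ge gd$ always holds. Therefore
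\be
\pi_i(\mu)\le\frac1N\prod_{1\le d<\sqrt N}\Big(1+\frac1d\Big)\prod_{\sqrt N\le d\le N}\Big(1+\frac{1}{(1+\kappa/2)\,d}\Big)\le C\,N^{-\frac12+\frac{1}{2+\kappa}}\,.
\ee
Together with (\ref{eq:Dn}), this proves (\ref{eq:modes}).

\end{document}
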